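\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\eb{{\mathbf e}}
\def\xb{{\mathbf x}}
\def\Bc{{\mathcal B}}
\def\Fc{{\mathcal F}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}
\def\Sc{{\mathcal S}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\indeg}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Enriched star polytopes and the failure of $\gamma$-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Tsuchiya conjectured that every locally anti-blocking reflexive polytope has a $\gamma$-positive $h^*$-polynomial.
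In this paper, we disprove this conjecture.
The counterexamples are unconditional reflexive polytopes attached to bipartite graphs, which we call enriched star polytopes.
We encode the lattice points in their dilations by a vertex cover together with signs on its tight edges, and deduce a formula for the top $\gamma$-coefficient.
Summed over an explicit family of graphs, this formula becomes an expectation over two random forests, and we prove that the expectation is negative.
It follows that $\gamma$-positivity fails for unconditional reflexive polytopes in every sufficiently large dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Pc\subset\RR^n$ be a \emph{lattice polytope}, that is, the convex hull of a finite subset of $\ZZ^n$, and suppose that $\dim\Pc=n$.
Its \emph{$h^*$-polynomial} is defined by
\[
\sum_{k\ge0}|k\Pc\cap\ZZ^n|\,t^k=\frac{h^*(\Pc,t)}{(1-t)^{n+1}}.
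\]
One calls $\Pc$ \emph{reflexive} if it is the solution set of finitely many inequalities $\langle \mathbf a,\xb\rangle\le1$ with $\mathbf a\in\ZZ^n$.
In this case $h^*(\Pc,t)$ is palindromic of degree $n$ (\cite{Hibi}), so it has a unique expansion
\[
h^*(\Pc,t)=\sum_{i=0}^{\lfloor n/2\rfloor}\gamma_i(\Pc)\,t^i(1+t)^{n-2i}.
\]
It is \emph{$\gamma$-positive} if $\gamma_i(\Pc)\ge0$ for all $i$.
For even $n$, the top coefficient $\gamma_{n/2}(\Pc)=(-1)^{n/2}h^*(\Pc,-1)$ is the analogue of the Charney--Davis quantity of a sphere (\cite{CD,Gal}).

A polytope in $\RR^n$ is \emph{unconditional} if it is invariant under all sign changes of the coordinates.
It is \emph{locally anti-blocking} if it agrees in each closed orthant with some unconditional polytope.
Kohl, Olsen and Sanyal \cite{KOS} showed that unconditional reflexive polytopes correspond to perfect graphs, and that every locally anti-blocking reflexive polytope has a unimodal $h^*$-polynomial.
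Ohsugi and Tsuchiya conjectured in 2019 that the $h^*$-polynomial of such a polytope is even $\gamma$-positive (\cite{OTlocal}, Conjecture~3.3 of the arXiv version).
They proved this for enriched chain polytopes \cite{OTchain}, for reflexive symmetric edge polytopes of type B \cite{OTB}, and for all polytopes assembled orthant by orthant from these two classes \cite{OTlocal}.
The last family contains the twinned chain polytopes and the symmetric edge polytopes of cones over graphs.
A second conjecture of \cite{OTlocal}, on arbitrary symmetric edge polytopes, was recently disproved by Ferroni \cite{Ferroni}.
His examples come from triangle-free graphs and are not locally anti-blocking (see Section~2), so they leave the first conjecture open.

In the present paper, we show that the first conjecture is false as well.
Let $B$ be a finite bipartite graph with edge set $E$, where parallel edges are allowed.
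A \emph{star} of $B$ is a set of edges with a common endpoint.
The \emph{enriched star polytope} $\Sc^{(e)}_B\subset\RR^E$ is the convex hull of
\[
\Big\{\sum_{e\in F}\varepsilon_e\eb_e \ :\ F \text{ is a star of } B,\ \varepsilon\in\{-1,1\}^F\Big\},
\]
where the $\eb_e$ are the unit vectors.
This polytope is unconditional and reflexive (Proposition~\ref{prop:star}).

\begin{Theorem}\label{thm:main}
There exist connected simple bipartite graphs $B$ of maximum degree at most $4$ and of arbitrarily large girth, with an even number $n$ of edges, such that
\[
\gamma_{n/2}(\Sc^{(e)}_B)<0 .
\]
In particular, the $h^*$-polynomial of a locally anti-blocking reflexive polytope need not be $\gamma$-positive.
\end{Theorem}

\begin{Theorem}\label{thm:more}
In every sufficiently large dimension, there is an unconditional reflexive polytope whose $h^*$-polynomial has a root $t\ne-1$ with $|t|=1$, and hence is neither $\gamma$-positive nor real-rooted.
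Moreover, an unconditional reflexive polytope can have arbitrarily many negative $\gamma$-coefficients.
\end{Theorem}

The proof is an averaging argument over an explicit finite family of graphs.
It does not single out one graph, and we give no numerical bound for the first dimension in which the conjecture fails.

Our encoding of lattice points has a parallel in the enriched order polytopes of Ohsugi and Tsuchiya \cite{OTorder}.
They count the lattice points of a sign-symmetric polytope in a second, order-type model, where each point has a unique normal form and signs can be chosen only at extremal elements.
For $\Sc^{(e)}_B$ we take a vertex cover as the order-type datum, and the tight edges of the cover play the role of the extremal elements.
This gives an expansion of the top $\gamma$-coefficient over the subgraphs of $B$, in which two vertices joined by $k$ parallel edges contribute $\cos(k\pi/2)$.
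We then construct graphs with two halves such that, inside this expansion, a large part of each half is contracted to a single vertex.
The edges between the two halves become parallel, and their contributions add up to $\cos\pi=-1$.

In Section~2, we recall what we need on unconditional reflexive polytopes and describe $\Sc^{(e)}_B$ by inequalities.
In Section~3, we prove the expansion over subgraphs (Theorem~\ref{thm:formula}).
In Section~4, we define the family of graphs and rewrite the sum over it in terms of pairs of forests (Proposition~\ref{prop:forest}).
Section~5 contains the estimates on these forests.
Finally, in Section~6, we show that the sum is negative (Theorem~\ref{thm:negative}) and deduce Theorems~\ref{thm:main} and~\ref{thm:more}.

\section{Unconditional reflexive polytopes}

In this section, we place enriched star polytopes among the known classes.
For a simple graph $G$, let $\Qc_G^{\pm}$ be the convex hull of all $(-1,0,1)$-vectors whose support is a stable set of $G$.

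\begin{Proposition}[\cite{KOS}]
The unconditional reflexive polytopes are exactly the polytopes $\Qc_G^{\pm}$ with $G$ perfect.
Each of them has a regular unimodular triangulation.
\end{Proposition}

These triangulations are in general not flag, so Gal's conjecture \cite{Gal} on flag spheres does not apply to them.
See \cite{MMOT} for a criterion for the toric ideal of $\Qc_G^\pm$ to be generated by quadrics.
Since the stars of a bipartite graph $B$ are its sets of pairwise intersecting edges, we have $\Sc^{(e)}_B=\Qc_G^{\pm}$, where $G$ is the complement of the line graph of $B$.

A locally anti-blocking reflexive polytope other than the cross-polytope contains linearly independent lattice points $\mathbf a,\mathbf b$ together with $\mathbf a+\mathbf b$.
In a symmetric edge polytope, such points come from a triangle of the graph.
Hence the examples in \cite{Ferroni} are not unimodularly equivalent to locally anti-blocking polytopes.

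We call the vertices in the two classes of $B$ \emph{rows} and \emph{columns}.
For $w\in\RR^E_{\ge0}$, let $\nu(w)$ be the largest weight of a matching of $B$.
A \emph{cover} of $w$ is a nonnegative function $p$ on the vertices with $p_u+p_v\ge w_e$ for each edge $e=uv$.
We write $|p|=\sum_vp_v$.

\begin{Proposition}[{Egerv\'ary, see \cite[Chapter 17]{Schrijver}}]\label{prop:egervary}
The minimum of $|p|$ over the covers of $w$ is $\nu(w)$.
If $w$ is integral, then the minimum is attained by an integral cover.
\end{Proposition}

For $f\in\RR^E$, we write $\bar f=(|f_e|)_{e\in E}$.

\begin{Proposition}\label{prop:star}
Let $B$ be a bipartite graph with $n$ edges.
Then $\Sc^{(e)}_B=\{f\in\RR^E:\nu(\bar f)\le1\}$.
In particular, $\Sc^{(e)}_B$ is an unconditional reflexive polytope, and
\begin{equation}\label{eq:series}
\frac{h^*(\Sc^{(e)}_B,t)}{(1-t)^n}=\sum_{f\in\ZZ^E}t^{\nu(\bar f)}.
\end{equation}
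\end{Proposition}

\begin{proof}
A matching meets a star at most once, which gives one inclusion.
Conversely, suppose that $\nu(\bar f)\le 1$ and take a cover $p$ of $\bar f$ with $|p|\le1$.
Let $\square_v\subset\Sc^{(e)}_B$ be the cube $[-1,1]^F$, where $F$ is the set of edges at $v$.
Then $f\in\sum_vp_v\square_v\subset\Sc^{(e)}_B$.
The remaining assertions follow at once.
\end{proof}

We set $\kappa(B)=2^{-n}\gamma_{n/2}(\Sc^{(e)}_B)$ if $n$ is even, and $\kappa(B)=0$ if $n$ is odd.
By \eqref{eq:series}, both $h^*(\Sc^{(e)}_B,t)$ and $\kappa(B)$ are multiplicative over the connected components of $B$.

\section{The top $\gamma$-coefficients of enriched star polytopes}

In this section, we evaluate \eqref{eq:series} at $t=-1$.
For a set $Z$ of edges and a set $S$ of vertices, let $N_Z(S)$ be the set of vertices joined to $S$ by an edge of $Z$.
Let $X$ be a set of vertices, whose elements we call \emph{marked}.
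We say that $(X,Z)$ is \emph{admissible} if
\begin{itemize}
\item[(H1)] $|N_Z(S)|>|S|$ for every nonempty set $S$ of marked rows;
\item[(H2)] $|N_Z(S)|\ge|S|$ for every set $S$ of marked columns.
\end{itemize}
An edge $e=uv$ is \emph{tight} for a cover $p$ of $w$ if $p_u+p_v=w_e$.
The following normal form is essentially the vector of minimum equilibrium prices of Demange, Gale and Sotomayor \cite{DGS}.

\begin{Lemma}\label{lem:normal}
Each $w\in\ZZ^E_{\ge0}$ has exactly one integral cover $p$ such that $(\supp p,Z)$ is admissible, where $Z$ is the set of tight edges.
This cover satisfies $|p|=\nu(w)$.
\end{Lemma}

\begin{proof}
Among the integral covers with $|p|=\nu(w)$, choose one with the least sum over the rows.
If $S\subset\supp p$ consists only of rows or only of columns, then lowering $p$ by $1$ on $S$ and raising it by $1$ on $N_Z(S)$ gives a cover.
Hence (H1) and (H2) hold.

Now let $p$ be any integral cover satisfying (H1) and (H2), and let $p'$ be another integral cover.
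For $j\ge1$, let $S_j$ be the set of rows with $p_u-p'_u\ge j$.
Then $S_j\subset\supp p$, and $p'_v-p_v\ge j$ on $N_Z(S_j)$.
Applying (H1) and summing over $j$, we get
\[
\sum_{\text{rows }u}(p_u-p'_u)_+\le\sum_{\text{columns }v}(p'_v-p_v)_+,
\]
with strict inequality unless $p\le p'$ on the rows.
By (H2), the weak inequality also holds with rows and columns exchanged.
Adding the two gives $|p|\le|p'|$, and equality forces $p\le p'$ on the rows.
If $p'$ also satisfies (H1) and (H2), then by symmetry $p=p'$ on the rows, and the second inequality gives $p=p'$ on the columns.
\end{proof}

Let $\pi=p_u+p_v>0$.
Then a tight edge $e=uv$ allows the two values $f_e=\pm\pi$, and a non-tight edge allows $2\pi-1$ values.
If $\pi=0$, then the edge does not affect admissibility and allows $1=2+(2\pi-1)$ value.
Thus Lemma~\ref{lem:normal} gives
\begin{equation}\label{eq:covers}
\sum_{f\in\ZZ^E}t^{\nu(\bar f)}=\sum_{p}t^{|p|}\sum_{Z}2^{|Z|}\prod_{uv\in E\setminus Z}(2p_u+2p_v-1),
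\end{equation}
where $p$ runs over the nonnegative integral functions on the vertices, and $Z$ runs over the subsets of $E$ with $(\supp p,Z)$ admissible.

Let $s_k$ be the secant numbers, defined by $\sum_ks_kz^k/k!=\sec z$.
So $s_0=s_2=1$, $s_4=5$, and $s_k=0$ for odd $k$.
We regard a set of edges as a graph, and we ignore isolated vertices.

\begin{Theorem}\label{thm:formula}
There is a real function $c$ on bipartite graphs, with $c(\emptyset)=1$ and invariant under exchanging rows and columns, such that every bipartite graph $B$ satisfies
\begin{equation}\label{eq:formula}
\kappa(B)=\sum_{Y\subset E}c(Y)\sum_{o}\prod_{v}s_{\indeg_o(v)} .
\end{equation}
Here $o$ runs over the orientations of $E\setminus Y$, and $\indeg_o(v)$ is the in-degree of $v$.
Moreover, $c$ has the following properties{\rm :}
\begin{itemize}
\item[(a)] $|c(Y)|\le12^{|Y|}$, where $|Y|$ is the number of edges.
\item[(b)] If $Y$ has a vertex of degree $1$, then $c(Y)=0$.
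\item[(c)] Let $\rho$ be a vertex of degree $2$ whose edges go to $a$ and $b$, and let $Y_0=Y-\rho$.
Then $c(Y)+c(Y_0)$ equals $c(Y_0/ab)$ if $a\neq b$, and equals $0$ if $a=b$.
Here $Y_0/ab$ is obtained by identifying $a$ with $b$.
\item[(d)] If $D_k$ consists of two vertices and $k$ parallel edges, then $c(D_k)=\cos(k\pi/2)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $\Lambda$ be the linear functional on $\RR[\xi]$ determined by $\Lambda(e^{z\xi})=\sech z$.
Thus $\Lambda(\xi^k)=(-1)^{k/2}s_k$ for even $k$, and $\Lambda(\xi^k)=0$ for odd $k$.
Every polynomial $g$ satisfies
\[
g(0)=\tfrac12\Lambda\big(g(\xi-1)\big)+\tfrac12\Lambda\big(g(\xi+1)\big),
\qquad
\Big(\sum_{j\ge1}g(2j)t^j\Big)\Big|_{t=-1}=-\tfrac12\Lambda\big(g(\xi+1)\big),
\]
where the series is read as a rational function.
Indeed, it is enough to check this for $g(x)=e^{zx}$ and to compare coefficients in $z$.

We apply these two identities to each variable $2p_v$ in \eqref{eq:covers}, with one indeterminate $\xi_v$ per vertex.
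Each vertex then receives one of three \emph{types}:
\[
\begin{array}{c|ccc}
\text{type}&-&+&*\\ \hline
\text{sign }\sigma_v&-1&1&1\\
\text{weight}&1/2&1/2&-1/2\\
\text{marked}&\text{no}&\text{no}&\text{yes}
\end{array}
\]
An edge $uv\notin Z$ contributes $(\xi_u+\xi_v)+(\sigma_u+\sigma_v-1)$.
We expand the product, and let $E\setminus Y$ be the set of edges at which the first summand is chosen.
This gives
\begin{equation}\label{eq:chi}
2^{-n}h^*(\Sc^{(e)}_B,-1)=\sum_{Y\subset E}\chi(Y)\,\Lambda\Big(\prod_{uv\in E\setminus Y}(\xi_u+\xi_v)\Big),
\end{equation}
where $\Lambda$ acts on each $\xi_v$ separately and
\[
\chi(Y)=\sum_{\text{types}}\ \prod_v(\text{weight of }v)\sum_{\substack{Z\subset Y\\ (X,Z)\text{ admissible}}}2^{|Z|}\prod_{uv\in Y\setminus Z}(\sigma_u+\sigma_v-1).
\]
Here $X$ is the set of marked vertices.
A vertex isolated in $Y$ cannot be marked and contributes a factor $1$, so $\chi(Y)$ depends only on the graph $Y$.

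The identities \eqref{eq:chi} determine $\chi$ by induction on the number of edges.
Hence $\chi$ is invariant under exchanging rows and columns.
The left-hand side of \eqref{eq:chi} vanishes for odd $n$, so the same induction gives $\chi(Y)=0$ for odd $|Y|$.
Put $c(Y)=(-1)^{|Y|/2}\chi(Y)$ for even $|Y|$, and $c(Y)=0$ otherwise.
Then \eqref{eq:chi} becomes \eqref{eq:formula}.
Since $Y$ has at most $2|Y|$ vertices, we have $|\chi(Y)|\le(3/2)^{2|Y|}5^{|Y|}$, which proves (a).

For (b) and (c), we may assume that the vertex $\rho$ in question is a row.
For a neighbor $a$ of $\rho$, put $d_a=\sigma_a-1\in\{0,-2\}$.
We use the following cancellation.
\begin{itemize}
\item[($\dagger$)] Suppose that an edge $\rho a$ lies in $Z$ and that no neighbor of $\rho$ other than $a$ is marked.
Then admissibility does not depend on whether $a$ is marked, since $\rho$ is a private neighbor of $a$ in (H2).
So the terms in which $a$ has type $+$ cancel those in which it has type $*$.
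\end{itemize}

\smallskip\noindent
\underline{Property (b).}
By (H1), $\rho$ is unmarked.
After summing over its two types, the edge $\rho a$ contributes $d_a$ if it is not in $Z$, and $2$ if it is.
For $\sigma_a=-1$ these two terms cancel.
For $\sigma_a=1$ the first is zero, and ($\dagger$) applies to the second.

\smallskip\noindent
\underline{Property (c).}
We must show that $\chi(Y)-\chi(Y_0)$ equals $-\chi(Y_0/ab)$ if $a\ne b$, and $0$ if $a=b$.
If $\rho$ is unmarked, then it contributes together with its edges
\[
1+d_ad_b,\qquad 2d_b,\qquad 2d_a,\qquad 4
\]
when $Z$ contains neither edge, only $\rho a$, only $\rho b$, or both, respectively.
If $\rho$ is marked, then (H1) forces $a\neq b$ and both edges into $Z$, and the contribution is $-2$.
The summand $1$ in the first term produces $\chi(Y_0)$.
We examine the other terms.

For $\sigma_a=\sigma_b=-1$, the terms with $\rho$ unmarked cancel, because $d_ad_b+2d_a+2d_b+4=0$.
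If $\sigma_a=1$, and either $a=b$ or $\sigma_b=-1$, then every nonzero term has an edge $\rho a$ in $Z$, and ($\dagger$) applies.
This settles the case $a=b$.
For $a\ne b$, it leaves only terms with $\sigma_a=\sigma_b$ and both edges in $Z$.

Fix the types of the vertices other than $\rho,a,b$, and fix $Z_0=Z\cap Y_0$.
Let $\alpha$ and $\alpha'$ be the indicators that the marked rows other than $\rho$ satisfy (H1) in $Z_0$ and in $Z_0/ab$, respectively.
Let $\beta$ be the indicator that the marked columns other than $a,b$ satisfy (H2) in $Z_0$.
Let $\beta'$ be the indicator that these columns together with the merged column satisfy (H2) in $Z_0/ab$.
Directly from the definitions, the indicator of (H1) for $Z$ is $\alpha'$ if $\rho$ is marked, and $\alpha$ otherwise.
The indicator of (H2) is $\beta'$ if both $a$ and $b$ are marked, and $\beta$ otherwise.
Omitting the common factor from the other vertices and edges, we obtain the following contributions:
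\[
\begin{array}{c|cc}
&\text{to }\chi(Y)-\chi(Y_0)&\text{to }-\chi(Y_0/ab)\\ \hline
\sigma_a=\sigma_b=-1&-\frac12\alpha'\beta&-\frac12\alpha'\beta\\[2pt]
\sigma_a=\sigma_b=1&\frac14(4\alpha-2\alpha')(\beta'-\beta)&\frac12\alpha'(\beta'-\beta)
\end{array}
\]
It remains to show that $(\alpha-\alpha')(\beta-\beta')=0$.

Suppose not, so that $\alpha=\beta=1$ and $\alpha'=\beta'=0$.
Neighborhoods are now taken in $Z_0$.
There is a set $R$ of marked rows with $a,b\in N(R)$ and $|N(R)|=|R|+1$.
There is also a set $S$ of marked columns other than $a,b$ such that $R_1=N(S\cup\{a,b\})$ has at most $|S|$ elements.
By Hall's theorem, $Z_0$ matches $S$ onto $R_1$.
So $N(R)$ contains $a$, $b$ and $|R\cap R_1|$ elements of $S$.
It also contains $N(R\setminus R_1)$, which avoids $S\cup\{a,b\}$ and has at least $|R\setminus R_1|$ elements.
Hence $|N(R)|\ge|R|+2$, a contradiction.

\smallskip\noindent
\underline{Property (d).}
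The graphs $D_k$ and $K_{1,k}$ have the same polytope $[-1,1]^k$.
By (b) and \eqref{eq:formula}, we have $\kappa(K_{1,k})=s_k$.
Applying \eqref{eq:formula} to $D_k$ for all $k$ gives $\sec^2z\cdot\sum_kc(D_k)z^k/k!=\sec z$.
Hence $\sum_kc(D_k)z^k/k!=\cos z$.
\end{proof}

Repeated use of (c) turns sums of values of $c$ into sums over forests, much as in the fermionic expansion of \cite{CJSSS}.

\begin{Corollary}\label{cor:contract}
Let $R$ be a set of new rows of degree $2$ attached to columns of a bipartite graph $Y$, and regard $R$ as a set of edges on the columns.
Then $\sum_{R'\subset R}c(Y\cup R')$ equals $c(Y/R)$ if $R$ is a forest, and equals $0$ otherwise.
Here $Y/R$ is obtained by identifying the columns in each tree of $R$.
The same holds with rows and columns exchanged.
\end{Corollary}

\begin{Corollary}\label{cor:subdivide}
Replacing an edge of $B$ by a path with three edges does not change $\kappa(B)$.
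\end{Corollary}

\begin{proof}
By (b), a nonzero term of \eqref{eq:formula} has all or none of the three edges in $Y$.
In the first case, (b) and (c) show that $c(Y)$ is unchanged.
In the second case, the two inner vertices must have even in-degree.
This leaves two orientations of the path, which correspond to the two orientations of the edge and have the same weights.
\end{proof}

\begin{Example}
Let $B=K_{2,3}$.
The terms with $Y=\emptyset$ give $4$, each of the three $4$-cycles gives $-1$, and $c(B)=2$ by Corollary~\ref{cor:contract}.
Thus $\kappa(B)=3$ and $\gamma_3(\Sc^{(e)}_B)=192$.
Here $\Sc^{(e)}_B$ is the enriched chain polytope of the crown on six elements.
The value agrees with the formula in \cite{OTchain}, since this poset has three linear extensions with three left peaks.
\end{Example}

\section{A family of bipartite graphs}

In this section, we construct the graphs over which we average.
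Let $N$ be a large even integer, and put
\[
m=\lfloor N^{0.7}\rfloor,\qquad M=\frac{4m}{27N},\qquad K=2\Big\lfloor\frac{3\pi}{2M^2}\Big\rfloor,\qquad T=3N+4m+K .
\]
Thus $K$ has order $N^{0.6}$, and $T$ is even.

A \emph{port} is a labeled place at a vertex where one edge will be attached.
The \emph{left half} consists of the following labeled pieces, which have $T$ ports in total.
\begin{itemize}
\item There are $N$ \emph{cubic blocks}. Each is a column with three ports.
\item There are $m$ \emph{switches}. Each consists of four columns with one port each, and is completed in one of seven ways:
\begin{itemize}
\item[(S1)] add a row, the \emph{center}, joined to the four columns by four \emph{spokes};
\item[(S2)] add nothing (this choice is counted twice);
\item[(S3)] add a row joined to just one of the four columns (four choices).
\end{itemize}
\item There are $K$ further columns with one port each.
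\end{itemize}
The \emph{right half} is defined in the same way, with rows and columns exchanged.
For $1\le i\le K$, the $i$-th further column on the left and the $i$-th further row on the right form a \emph{link}.
A link is completed in one of two ways: its two vertices are joined by an edge, or they are not.
Finally, we choose a perfect matching of the $T$ ports in each half.
For each matched pair we add a new vertex of degree $2$, called a \emph{connector}, and attach its two edges at these ports.
Connectors are rows on the left and columns on the right.

Let $\Bc_N$ be the multiset of the bipartite graphs obtained from all these choices.
Each of them has maximum degree at most $4$.

Next, we define \emph{states} of the cubic blocks, switches and links.
A state declares each port \emph{active} or \emph{inactive}, and groups the active ports into \emph{nodes}.
The degree of a node is its number of ports, and a \emph{leaf} is a node of degree $1$.
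Some states also carry an \emph{option}.
The states are listed below, where the number counts the possible positions of the ports.
\[
\begin{array}{l|c|c|l|l}
&\text{number}&\text{inactive ports}&\text{nodes}&\text{option}\\ \hline
\text{cubic block}&1&0&\text{one of degree }3&\\
&3&2&\text{one leaf}&\\ \hline
\text{switch}&1&4&\text{none}&\\
&6&2&\text{one of degree }2&\\
&6&0&\text{one of degree }2\text{, two leaves}&\\
&4&1&\text{three leaves}&3\text{-claw}\\
&1&0&\text{four leaves}&4\text{-claw}\\ \hline
\text{link}&2&1&\text{one leaf}&\\
&1&0&\text{two leaves}&\text{bridge}
\end{array}
\]
A \emph{claw} is a new vertex joined to the leaves of its switch; it is a row on the left and a column on the right.
A \emph{bridge} is an edge between the two leaves of its link.

A \emph{global state} $\omega$ is a choice of a state for every cubic block, switch and link.
Let $\iota$ and $\iota'$ be its numbers of inactive ports on the left and on the right.
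We call $\omega$ \emph{even} if both are even.
In this case, perfect matchings of the active ports in the two halves define multigraphs $\Phi$ and $\Phi'$ on the left and right nodes.

Suppose that $\Phi$ and $\Phi'$ are forests.
For a set $O$ of options of $\omega$, let $Y_O$ be the bipartite graph formed by the options in $O$ after each leaf is replaced by the tree containing it.
Here the trees of $\Phi$ are columns and those of $\Phi'$ are rows.
We put
\[
W=\sum_{O}c(Y_O).
\]

\begin{Proposition}\label{prop:forest}
We have
\[
\sum_{B\in\Bc_N}\kappa(B)=\sum_{\omega\text{ even}}(\iota-1)!!\,(\iota'-1)!!\sum W,
\]
where the inner sum is over the matchings of the active ports for which $\Phi$ and $\Phi'$ are forests.
\end{Proposition}

\begin{proof}
Expand each $\kappa(B)$ by \eqref{eq:formula} and consider a nonzero term.
All in-degrees are even, and no vertex has degree $1$ in $Y$.
Call a port inactive if its edge is not in $Y$ and points to the vertex carrying the port, and active otherwise.

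The two edges of a connector both lie in $Y$, both point to it, or both point away from it.
So a connector joins two active ports or two inactive ports.
In the former case it may or may not belong to $Y$, and the two possibilities have the same orientation weight.
We call a vertex with this property \emph{optional}.

A cubic block has $0$ or $2$ inactive ports, each time with weight $1$.
If a link has its edge and this edge is not in $Y$, then the port at its head is inactive and the other port is active.
If the edge is in $Y$ or is absent, then both ports are active.
This gives the three states of a link, and the last two possibilities correspond to using or not using the bridge.

Consider a switch completed by (S1).
The port of a column is active exactly when its spoke lies in $Y$ or points to the center.
Let $j$ be the number of active ports.
\begin{itemize}
\item For $j=0$ the weight is $1$, and $j=1$ does not occur.
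\item For $j=2$ the center is optional, and it joins the two active columns. We record them as a node of degree $2$.
\item For $j=3$ the three spokes lie in $Y$, with weight $1$. The completion (S3) gives the same active ports and no edge in $Y$, with weight $1$. Together they give the state with a $3$-claw.
\item For $j=4$ either all spokes lie in $Y$ (weight $1$), or two of them do (six ways, each of weight $1$), or none does (weight $s_4=5$). The completion (S2) raises the last weight to $7$. Pair one unit of this weight with each of the seven other terms. We get six states in which the center is optional and joins two columns, and the state with a $4$-claw.
\end{itemize}

Now sum over the membership in $Y$ of all optional vertices, using Corollary~\ref{cor:contract} in each half.
The result is $0$ unless $\Phi$ and $\Phi'$ are forests, and in that case it is $c(Y_O)$, where $O$ is the set of options used.
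The inactive ports can be matched in $(\iota-1)!!\,(\iota'-1)!!$ ways.
\end{proof}

\section{The random forests}

In this section, we turn Proposition~\ref{prop:forest} into an expectation and estimate the sizes of the trees.
The picture is the one known for supercritical random forests (\cite{LP,MY}): there is one giant tree, and all other trees are much smaller.
We need uniform bounds for our model, so we prove everything directly.
The only probabilistic tools that we quote are the inequalities of Hoeffding and Bernstein \cite[Chapter~2]{BLM}.

From now on, $a$ and $C$ denote positive absolute constants which may change from line to line, and $N$ is sufficiently large.
We put $\delta=N^{-0.01}$.
Statements about the left half also hold for the right half, for which we use primes.

Choose a global state $\omega$ and real numbers $\tau,\tau'$ at random, with joint density proportional to
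\[
\frac{e^{\tau\iota}}{(1+e^{2\tau})^{T/2}\cosh\tau}\cdot\frac{e^{\tau'\iota'}}{(1+e^{2\tau'})^{T/2}\cosh\tau'} .
\]
Given $\tau$ and $\tau'$, the states of the cubic blocks, switches and links are independent.
If $\omega$ is even, then we also choose the matchings of the active ports in the two halves uniformly and independently.
Let $\Fc$ be the event that $\omega$ is even and both $\Phi$ and $\Phi'$ are forests.

The integral of the first factor over $\tau$ is $\Gamma(\frac{\iota+1}2)\Gamma(\frac{T-\iota+1}2)/\Gamma(\frac T2+1)$.
For even $\iota$, this is $(\iota-1)!!\,(T-\iota-1)!!$ times a constant depending only on $T$.
Hence Proposition~\ref{prop:forest} says that
\begin{equation}\label{eq:expect}
\sum_{B\in\Bc_N}\kappa(B)\ \text{ is a positive multiple of }\ \EE[W\mathbf 1_{\Fc}].
\end{equation}

Let $n_i$ be the number of left nodes of degree $i$, and let $K_*$ be the number of bridges of $\omega$.
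We put
\[
\Delta=\frac{3n_3-n_1}{2}.
\]
This number will be the size of the giant tree, and the switches are designed to make it positive.

\begin{Lemma}\label{lem:counts}
We have the following{\rm :}
\begin{itemize}
\item[(a)] $\PP(|\Delta-m/9|\ge s)\le e^{-as^2/N}$ for all $s\ge\delta m$;
\item[(b)] $\PP(|K_*-K/3|\ge\delta K)\le e^{-aN^{0.58}}$;
\item[(c)] $\PP(\omega\text{ is even})\ge a$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $y=e^\tau$ and $y'=e^{\tau'}$.
Given $\tau'$, the logarithm of the density of $\tau$ is, up to an additive constant, $N\phi+m\psi+K\theta-\log\cosh\tau$, where
\begin{align*}
\phi&=\log(1+3y^2)-\tfrac32\log(1+y^2),\\
\psi&=\log(7+4y+6y^2+y^4)-2\log(1+y^2),\\
\theta&=\log(1+y+y')-\tfrac12\log(1+y^2).
\end{align*}
The derivative of $\phi$ in $\tau$ is $3y^2(1-y^2)/\big((1+3y^2)(1+y^2)\big)$.
So $\phi$ increases for $\tau<0$ and decreases for $\tau>0$, and $\phi''(0)=-3/4$.
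Moreover, $\psi'(0)=-8/9$.
Uniformly in $\tau'$, the functions $\psi$ and $\theta$ have bounded first and second derivatives in $\tau$, and they exceed their values at $\tau=0$ by at most $C$.

It follows that $\tau$ lies outside a small fixed interval around $0$ with probability at most $e^{-aN}$.
On this interval, the second derivative of the log-density lies between $-CN$ and $-aN$.
Its first derivative at
\[
\tau_0=-\frac{32m}{27N}
\]
is $O(K+m^2/N)=O(K)$, so its maximum is at $\tau_0+O(K/N)$.
Therefore
\begin{equation}\label{eq:tau}
\PP(|\tau-\tau_0|\ge u)\le e^{-aNu^2}\qquad(N^{-1/3}\le u\le1).
\end{equation}

From the table of states,
\[
\EE[2\Delta\mid\tau,\tau']=N\Big(\frac4{1+3y^2}-1\Big)-m\,\frac{16+12y}{7+4y+6y^2+y^4}+O(K).
\]
The two explicit terms are $O(N)$-Lipschitz in $\tau$.
At $\tau=\tau_0$ their sum is
\[
-\tfrac32N\tau_0-\tfrac{14}9m+O(m^2/N)=\tfrac29m+O(K).
\]
Since $K=o(\delta m)$ and $|\Delta|=O(N)$, assertion (a) follows from \eqref{eq:tau} and Hoeffding's inequality.

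Given $\tau$ and $\tau'$, the variable $K_*$ is binomial with $K$ trials and success probability $1/(1+y+y')$.
This is within $\delta/2$ of $1/3$ if $|\tau|,|\tau'|\le\delta$.
So (b) follows in the same way.
Finally, if $|\tau|,|\tau'|\le1$, then the number of inactive ports of a given switch takes each parity with probability at least $a$.
Applying this to one switch in each half proves (c).
\end{proof}

We now fix an even global state $\omega$ with $|\Delta|\le N/100$.
In the rest of this section, all probabilities concerning $\Phi$ are conditional on $\omega$.
If $\Phi$ is a forest, then it has $r=(n_1-n_3)/2$ trees.
Since $2\Delta=4n_3-N+O(m)$, we have
\begin{equation}\label{eq:r}
n_3=r+\Delta,\qquad n_1=3r+\Delta,\qquad r=N/4-\Delta/2+O(m).
\end{equation}
We list the trees in uniformly random order, and let $\ell_1,\dots,\ell_r$ be their numbers of leaves.

Let $L_1,\dots,L_r$ be independent random variables with law
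\[
q(\ell)=\frac{6\,(2\ell-5)!!}{2^\ell\,\ell!}\qquad(\ell\ge2),
\]
and let $S$ be their sum.
We have $\sum_\ell q(\ell)z^\ell=2(1-z)^{3/2}+3z-2$.
So $q$ is a probability distribution with mean $3$, and $q(\ell)$ has order $\ell^{-5/2}$.

\begin{Lemma}\label{lem:iid}
There is a number $A=A(\omega)>0$ with $|\log A|\le C\log N+C|\Delta|^3/N^2$ such that, for all integers $l_1,\dots,l_r\ge2$ with sum $n_1$,
\[
\PP(\Phi\text{ is a forest and }\ell_i=l_i\text{ for all }i)=A\prod_iq(l_i).
\]
\end{Lemma}

\begin{proof}
There are $(2l-5)!!$ trees with $l$ labeled leaves in which all other vertices have degree $3$.
Ignoring the nodes of degree $2$, the number of ordered forests with the given numbers of leaves is therefore $n_1!\,n_3!\,6^{n_3}\prod_i(2l_i-5)!!/l_i!$.
Such a forest has $h=3r+2\Delta$ edges.
The nodes of degree $2$ can be inserted into it in $\prod_{j<n_2}(2h+2j)$ ways.
There are $(2h+2n_2-1)!!$ matchings in all.
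So the formula holds with
\[
A=\frac{(3r+\Delta)!\,(r+\Delta)!\,6^{\Delta}\,2^{3r+\Delta}}{r!\,(6r+4\Delta-1)!!}\prod_{j<n_2}\frac{2h+2j}{2h+2j+1}.
\]
The last product lies between $1/2$ and $1$, since $n_2\le m$.
By Stirling's formula, $\log A=r\,g(\Delta/r)+O(\log N)$, where
\[
g(x)=(3+x)\log(6+2x)+(1+x)\log(1+x)-(3+2x)\log(6+4x)+x\log6 .
\]
One checks that $g(0)=g'(0)=g''(0)=0$, which gives the bound.
\end{proof}

We say that a set of leaves is \emph{grouped} if no tree contains exactly one of them.
Let $\eta_k$ be the probability that $k$ given leaves are grouped, conditional on $\Phi$ being a forest.
By symmetry, it does not depend on the choice of the leaves.
We use the convention $0^0=1$.

\begin{Lemma}\label{lem:grouped}
For all $0\le k\le n_1$, we have
\begin{equation}\label{eq:crude}
\PP(\Phi\text{ is a forest})\,\eta_k\le N^Ce^{C|\Delta|^3/N^2}(CM)^kk^{k/3}.
\end{equation}
If $|\Delta-m/9|<\delta m$, then the following hold as well{\rm :}
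\begin{itemize}
\item[(a)] $\PP(\Phi\text{ is a forest})\ge e^{-CN^{0.1}}$.
\item[(b)] $\eta_k\le(CM)^kk^{k/3}$ for all $0\le k\le n_1$.
\item[(c)] Fix $k$ and condition on $\Phi$ being a forest.
Then $k$ given leaves all lie in the largest tree with probability $(1+o(1))M^k$.
They are grouped without all lying in the largest tree with probability $o(M^k)$.
Both estimates are uniform in $\omega$.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume that $k\ge1$.
Let $\EE_*$ denote expectation conditional on $\Phi$ being a forest, and put $G(x)=\prod_i\cosh^2(\ell_ix)$ for $x>0$.
Given the $\ell_i$, the number of grouped $k$-sets of leaves is the coefficient of $x^k$ in $\prod_i\big((1+x)^{\ell_i}-\ell_ix\big)$.
Since $e^u-u\le2\cosh u-1\le\cosh^2u$ and $\binom{n_1}k\ge(n_1/k)^k$, we get $\eta_k\le(k/(n_1x))^k\,\EE_*G(x)$.
In particular,
\begin{equation}\label{eq:eta}
\eta_k\le(CM)^kk^{k/3}\,\EE_*G(x_k),\qquad\text{where }x_k=k^{2/3}/m .
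\end{equation}

For $u\ge0$ we have $e^{-2u}\cosh^2u\le1-2u+C\min(u,u^2)$.
Hence
\[
\EE\big[e^{-2xL_1}\cosh^2(xL_1)\big]\le\exp(-6x+Cx^{3/2})\qquad(x>0).
\]
Using $n_1=3r+\Delta$, we deduce
\begin{equation}\label{eq:tilt}
\EE\Big[\mathbf 1_{S=n_1}\prod_i\cosh^2(xL_i)\Big]\le\exp(2x\Delta+CNx^{3/2}).
\end{equation}
Moreover, $Nx_k^{3/2}\le k$ and $x_k|\Delta|\le k+|\Delta|^3/m^3\le k+|\Delta|^3/N^2$.
So \eqref{eq:crude} follows from \eqref{eq:eta}, \eqref{eq:tilt} and Lemma~\ref{lem:iid}.

Now assume that $|\Delta-m/9|<\delta m$.
We use the usual one-big-jump argument (cf.\ \cite{Janson}).
Put $b=N^{0.69}$, and call $L_i$ \emph{big} if $L_i>b$ and \emph{small} otherwise.
Since $rb^{-3/2}\to0$, with probability $1-o(1)$ no $L_i$ is big.
For the same reason, the two sums
\[
\sum_{L_i\text{ small}}L_i/b\qquad\text{and}\qquad\sum_{L_i\text{ small}}L_i^2/b^2
\]
have variance $o(1)$, and their means are $3r/b+o(1)$ and $o(1)$.
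Their terms lie in $[0,1]$.
By Bernstein's inequality, with probability at least $1-\exp(-aN^{0.005})$ we have
\begin{equation}\label{eq:small}
\Big|\sum_{L_i\text{ small}}L_i-3r\Big|\le N^{0.695}\qquad\text{and}\qquad\sum_{L_i\text{ small}}L_i^2\le N^{1.39}.
\end{equation}
The same statements hold if one of the variables is omitted.
If that variable takes the required value $\Delta+O(N^{0.695})$, then $S=n_1$.
Summing over the $r$ choices of the omitted variable, we get
\begin{equation}\label{eq:lower}
\PP(S=n_1)\ge a\,r\,\Delta^{-5/2}\ge aN^{-0.75}.
\end{equation}
Together with Lemma~\ref{lem:iid}, this proves (a).

By \eqref{eq:tilt} and \eqref{eq:lower}, we have $\EE_*G(x)\le N\exp(2x\Delta+CNx^{3/2})$.
The function $\log G$ is convex and vanishes at $0$, so $G(x)^\lambda\le G(\lambda x)$ for $\lambda\ge1$.
Taking $\lambda=\log N$ and applying Jensen's inequality, we obtain
\begin{equation}\label{eq:jensen}
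\EE_*G(x)\le\exp\big(1+2x\Delta+CN\lambda^{1/2}x^{3/2}\big)\le\exp\big(1+mx+(mx)^{3/2}\big).
\end{equation}
Thus $\EE_*G(x_k)\le e^{3k}$, and \eqref{eq:eta} gives (b).

The probability that $S=n_1$ and two of the $L_i$ are big is at most
\[
r^2\,\PP(L_1>b)\max_{\ell>b}q(\ell)=O(r^2b^{-4})=O(N^{-0.76}).
\]
Compare this with \eqref{eq:lower}, and use \eqref{eq:small} and Lemma~\ref{lem:iid}.
Let $\ell_{\max}$ be the number of leaves of the largest tree and let $V=\sum_i\ell_i^2$.
Conditional on $\Phi$ being a forest, we find that
\[
\ell_{\max}/\Delta\to1\qquad\text{and}\qquad(V-\ell_{\max}^2)/m^2\to0
\]
in probability.
Since $(V/m^2)^j\le G(1/m)^j\le G(j/m)$, all moments of $V/m^2$ are bounded by \eqref{eq:jensen}.
So we may pass to the limit in expectations of powers of these quantities.

Given the $\ell_i$, the first probability in (c) is $\binom{\ell_{\max}}k/\binom{n_1}k$.
By \eqref{eq:r}, we have $\Delta/n_1=(1+o(1))M$, which gives the first estimate.
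The second probability is $0$ for $k=1$.
For $k\ge2$, it is at most $n_1^{-k}(V-\ell_{\max}^2)V^{(k-2)/2}$ times a constant depending on $k$.
The expectation of this is $o(M^k)$.
\end{proof}

\section{Negative $\gamma$-coefficients}

In this section, we determine the sign of the sum over $\Bc_N$.

\begin{Theorem}\label{thm:negative}
For all sufficiently large even $N$, we have $\sum_{B\in\Bc_N}\kappa(B)<0$.
\end{Theorem}

\begin{proof}
Call $\omega$ \emph{typical} if it is even and
\[
|\Delta-m/9|<\delta m,\qquad|\Delta'-m/9|<\delta m,\qquad|K_*-K/3|<\delta K .
\]
By Lemmas~\ref{lem:counts} and~\ref{lem:grouped}~(a),
\begin{equation}\label{eq:typical}
\PP(\Fc\text{ holds and }\omega\text{ is typical})\ge e^{-CN^{0.1}}.
\end{equation}

\smallskip\noindent
\underline{A bound for the terms of $W$.}
Let $\omega$ be typical.
Consider the sets $O$ that consist of $k$ bridges, of $i$ $3$-claws and $j$ $4$-claws on the left, and of $i'$ $3$-claws and $j'$ $4$-claws on the right.
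Their number is at most $K^km^{i+j+i'+j'}/(k!\,i!\,j!\,i'!\,j'!)$.
Such a set uses $k+3i+4j$ left leaves and $k+3i'+4j'$ right leaves.
By Theorem~\ref{thm:formula}~(b), we have $c(Y_O)=0$ unless both sets of leaves are grouped.
Given $\omega$ and $\Fc$, the two forests are independent.

We apply Theorem~\ref{thm:formula}~(a) and Lemma~\ref{lem:grouped}~(b), together with the inequalities $(x+y+z)^{x+y+z}\le3^{x+y+z}x^xy^yz^z$, $k!\ge(k/e)^k$ and $j,j'\le m$.
The sum of $\EE\big[|c(Y_O)|\bigm|\omega,\Fc\big]$ over these sets $O$ is then at most
\begin{equation}\label{eq:dominate}
(CKM^2)^k\,k^{-k/3}\,(CmM^3)^{i+i'}\,(Cm^{4/3}M^4)^{j+j'}.
\end{equation}
Here $KM^2\to3\pi$, $mM^3\to0$ and $m^{4/3}M^4\to0$.
Hence the sum of \eqref{eq:dominate} over all indices is bounded, and the part with at least one claw tends to $0$.

\smallskip\noindent
\underline{Typical states.}
Let $O$ consist of $k$ bridges, where $k$ is fixed.
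If all its leaves lie in the largest trees of $\Phi$ and $\Phi'$, then $Y_O=D_k$.
By Lemma~\ref{lem:grouped}~(c) and Theorem~\ref{thm:formula}~(d), we get
\[
\EE[c(Y_O)\mid\omega,\Fc]=\big(\cos(k\pi/2)+o(1)\big)M^{2k}.
\]
There are $\binom{K_*}k$ such sets, and $K_*M^2\to\pi$.
By \eqref{eq:dominate} and dominated convergence,
\begin{equation}\label{eq:limit}
\EE[W\mid\omega,\Fc]\longrightarrow\sum_{k\ge0}\frac{\pi^k}{k!}\cos\frac{k\pi}2=\cos\pi=-1,
\end{equation}
uniformly over the typical states.

\smallskip\noindent
\underline{The other states.}
Let $s=\max(|\Delta-m/9|,|\Delta'-m/9|)$.
This variable takes $O(N)$ values.
Suppose that $\omega$ is even and $s\le N/200$.
Repeating the derivation of \eqref{eq:dominate} with \eqref{eq:crude} in place of Lemma~\ref{lem:grouped}~(b), we obtain
\[
\EE\big[|W|\mathbf 1_{\Fc}\bigm|\omega\big]\le N^Ce^{C(|\Delta|^3+|\Delta'|^3)/N^2}\le e^{CN^{0.1}+Cs^3/N^2}.
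\]
Fix $0<\epsilon\le1/200$ so small that, for $s\le\epsilon N$, the term $Cs^3/N^2$ is at most half of the exponent $as^2/N$ in Lemma~\ref{lem:counts}~(a).
Then the states with $\delta m\le s\le\epsilon N$ contribute at most $e^{-aN^{0.38}}$ to $\EE[|W|\mathbf 1_\Fc]$.
By Lemma~\ref{lem:counts}~(b), so do the non-typical states with $s<\delta m$.
The states with $s>\epsilon N$ have probability at most $e^{-aN}$, while always
\[
|W|\le(1+12)^K(1+12^4)^{2m}\le e^{Cm}.
\]
So they contribute at most $e^{-aN}$.

By \eqref{eq:typical} and \eqref{eq:limit}, it follows that
\[
\EE[W\mathbf 1_\Fc]\le-\tfrac12e^{-CN^{0.1}}+3e^{-aN^{0.38}}<0 .
\]
In view of \eqref{eq:expect}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:negative}, some graph of maximum degree at most $4$ has $\kappa<0$.
Since $\kappa$ is multiplicative, one of its connected components has $\kappa<0$.
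In particular, this component has an even number of edges.
Applying Corollary~\ref{cor:subdivide} to all edges, repeatedly, makes the graph simple and its girth as large as we wish, without changing $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Let $B$ be as in Theorem~\ref{thm:main}, and put $\gamma(z)=\sum_i\gamma_i(\Sc^{(e)}_B)z^i$.
Then
\[
h^*(\Sc^{(e)}_B,t)=(1+t)^n\,\gamma\big(t/(1+t)^2\big).
\]
Since $\gamma(0)=1$ and the leading coefficient of $\gamma$ is negative, $\gamma$ has a root $z_0>0$.
The $h^*$-polynomial is positive for $t>0$, so $z_0>1/4$.
Hence the solutions of $t/(1+t)^2=z_0$ are nonreal roots of $h^*(\Sc^{(e)}_B,t)$ on the unit circle.
A $\gamma$-positive polynomial has no such root, because $t/(1+t)^2>0$ for $|t|=1$ and $t\ne-1$.

Adding an isolated edge to $B$ multiplies the $h^*$-polynomial by $1+t$.
This gives examples in all dimensions at least $n$.
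Finally, the disjoint union of $2j$ copies of $B$ has $\gamma$-polynomial $\gamma(z)^{2j}$.
By Descartes' rule of signs, its coefficients have at least $2j$ sign changes, so at least $j$ of them are negative.
\end{proof}

\end{document}
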